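\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Real}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{An Explicit Complete Minimal M\"obius Strip\\
whose Gauss Map Omits Two Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'opez and Mart\'{\i}n proved that the Gauss map of a complete nonorientable
minimal surface in $\R^3$ can omit two points of $\RP^2$. We give a short proof
of their theorem. The Weierstrass data are elementary functions, and the
Uniformization Theorem is not needed.
\end{abstract}

\section{Introduction and Preliminaries}

How many directions can the normal of a complete nonflat minimal surface in
$\R^3$ avoid? For orientable surfaces, R.~Osserman showed that the omitted set
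has zero logarithmic capacity (see \cite{osserman}), F.~Xavier \cite{xavier}
that it has no more than six points, and H.~Fujimoto \cite{fujimoto} that it has
no more than four. Scherk's surfaces and the examples of K.~Voss \cite{voss}
attain this last bound.

On a nonorientable surface only the normal line is well defined. It gives a map
into $\RP^2$, called the {\em generalized Gauss map}. Every omitted line accounts
for two omitted values on the orientable double covering, so no more than two
lines can be omitted. F.~J.~L\'opez and F.~Mart\'{\i}n \cite{lm} proved that two
is possible.

Their proof starts from Voss's data on a four times punctured sphere. They
uniformize this surface, analyze a lift of the antipodal map to the disc, and
use the classification of Riemann surfaces with commutative fundamental group to
move the data to a round annulus. To kill the period, they pull the data back by
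$z\mapsto z^k$, $k$ odd, and multiply them by an auxiliary rational function.
Regularity and completeness survive when $k$ is large enough. The resulting data
involve the uniformizing map.

We know of no other proof. R.~Aiyama, K.~Akutagawa, S.~Imagawa and Y.~Kawakami
\cite{aaik} follow the same argument to obtain examples in $\R^4$. The
approximation theory of A.~Alarc\'on and F.~J.~L\'opez \cite{al} produces
complete nonorientable examples with any conformal structure, but it guarantees
only one omitted point.

The purpose of this note is to give a direct proof of the result of \cite{lm},
in the following form:
\begin{quote}
{\bf Theorem} {\em Given two distinct points of $\RP^2$, there is a complete
minimal immersion of the open M\"obius strip in $\R^3$ whose generalized Gauss
map omits exactly these two points.}
\end{quote}

The examples are given by the formula
\[
X=\Real\int\left(i\,b\sinh (z^3),\; i\,a\cosh (z^3),\; w\right)\frac{dz}{w},
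\qquad w^2=\sinh^2(z^3)+a^2,
\]
where $a,b>0$ and $a^2+b^2=1$. With $z$ in place of $z^3$, this would be
Scherk's doubly periodic surface. The idea is to substitute $z^3$ in the
coefficients and leave $dz$ untouched. The omitted directions do not change, the
metric is complete because the third $1$-form is still $dz$, and the new symmetry
of order three cancels the period along an orientation reversing loop. The other
periods disappear on passing to a covering.

Two ingredients have earlier sources. Removing periods by means of a covering is
Voss's technique. The use of an odd power of $z$ to make a Fourier coefficient
vanish comes from \cite{lm}, where the power is an unbranched covering of an
annulus and works together with the auxiliary function. Here it is a branched
covering of the whole plane, and this is why we need no uniformization, no
auxiliary function and no large parameter.

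We close this section with the standard facts to be used. Let
$\Phi=(\Phi_1,\Phi_2,\Phi_3)$ be holomorphic $1$-forms on a connected Riemann
surface $M$, with no common zero and with $\sum_j\Phi_j^2=0$. Then every local
primitive $X$ of the closed form $\Real\Phi$ is a conformal minimal immersion,
with induced metric
\[
ds^2=\frac12\sum_{j=1}^3|\Phi_j|^2
\]
(see \cite{osserman}). For $v\in\R^3$ put $\langle\Phi,v\rangle=\sum_j v_j\Phi_j$.
Since $d\langle X,v\rangle=\Real\langle\Phi,v\rangle$, and a holomorphic $1$-form
has the same zeros as its real part,
\begin{equation}\label{eq:normal}
v \text{ is normal to } X \text{ at a point}
\iff \langle\Phi,v\rangle \text{ vanishes at that point.}
\end{equation}

Suppose that $I:M\to M$ is a fixed point free antiholomorphic involution with
$I^*\Phi=\overline{\Phi}$, as in Meeks's representation of nonorientable minimal
surfaces \cite{meeks}. Then $\Real\Phi$ and $ds^2$ are $I$-invariant, so they
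descend to the surface $M/\langle I\rangle$. As $I$ reverses orientation, a path
in $M$ from a point $q$ to $I(q)$ projects to an orientation reversing loop in
$M/\langle I\rangle$.

\section{Main Theorem}

Fix $a,b>0$ with $a^2+b^2=1$, and let
\[
P(z)=\sinh^2(z^3)+a^2,\qquad M=\{(z,w)\in\C^2 \;:\; w^2=P(z)\}.
\]
On $M$ we consider
\[
\Phi=\left(i\,b\sinh (z^3),\; i\,a\cosh (z^3),\; w\right)\frac{dz}{w},
\qquad I(z,w)=(\overline z,-\overline w).
\]
The first lemma checks everything except the periods, and the second one
computes the only period that matters.

\begin{lemma}\label{lem:data}
$M$ is a connected noncompact Riemann surface, $\Phi$ is holomorphic on $M$, and:
\begin{enumerate}
\item $\sum_j\Phi_j^2=0$.
\item For $v_\pm=(a,\pm b,0)$, the two forms $\langle\Phi,v_\pm\rangle$ have no
zeros. In particular, the $\Phi_j$ have no common zero.
\item $(M,ds^2)$ is complete.
\item $I$ is a fixed point free antiholomorphic involution of $M$, and
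$I^*\Phi=\overline\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P$ has zeros, for instance where $z^3=i\arcsin a$. At any zero we
have $\sinh^2(z^3)=-a^2$ and $\cosh^2(z^3)=b^2$. Hence $z\neq0$, and
$P'(z)=6z^2\sinh(z^3)\cosh(z^3)\neq0$. Thus $M$ is smooth and connected, and
$z:M\to\C$ is a proper branched double covering. The coordinate $z$ is a local
parameter where $w\ne0$, and $w$ is a local parameter where $w=0$. So the form
\[
\frac{dz}{w}=\frac{2\,dw}{P'(z)}
\]
has neither zeros nor poles, and $\Phi$ is holomorphic.

Item 1 is the identity $b^2\sinh^2(z^3)+a^2\cosh^2(z^3)=P(z)$. Item 2 follows
from
\[
\langle\Phi,v_\pm\rangle=\pm\, i\,ab\,e^{\pm z^3}\,\frac{dz}{w}.
\]
Since $\Phi_3=dz$, we have $ds^2\geq\frac12|dz|^2$. As $z$ is proper, closed
bounded subsets of $(M,ds^2)$ are compact, which is item 3.

The involution $I$ preserves $M$ because $P(\overline z)=\overline{P(z)}$. At a
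fixed point $z$ would be real and $w$ imaginary, giving
$0\geq w^2=P(z)\geq a^2$, a contradiction. Lastly, $I^*$ sends each of
$i\,b\sinh(z^3)$, $i\,a\cosh(z^3)$, $w$ and $dz/w$ to minus its conjugate.
Therefore $I^*\Phi=\overline\Phi$.
\end{proof}

\begin{lemma}\label{lem:period}
There are a point $q\in M$ and a path $\gamma$ in $M$ from $q$ to $I(q)$ such
that $\Real\int_\gamma\Phi=0$.
\end{lemma}

\begin{proof}
The path will be a lift of the boundary of the upper half disc of radius
$r=(\pi/2)^{1/3}$. If $|z|=r$ and $z^3=x+iy$, then $|y|\leq\pi/2$, and so
\[
|\sinh(z^3)|^2=\sinh^2x+\sin^2y\geq\frac{4}{\pi^2}\,(x^2+y^2)=1>a^2 .
\]
Hence the principal square root defines a continuous, nowhere zero function
\[
W(z)=\sinh(z^3)\,\sqrt{1+\frac{a^2}{\sinh^2(z^3)}},\qquad |z|=r,
\]
with $W^2=P$. It depends only on $z^3$, and it satisfies
$W(\overline z)=\overline{W(z)}$, $W(r)>0$ and $W(-r)<0$. Let $\gamma$ be
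$\gamma_1$ followed by $\gamma_2$, where
\[
\gamma_1(t)=\left(re^{it},\,W(re^{it})\right),\quad 0\leq t\leq\pi,
\qquad
\gamma_2(s)=\left(s,\,-\sqrt{P(s)}\,\right),\quad -r\leq s\leq r .
\]
This is a path from $q=(r,\sqrt{P(r)})$ to $(r,-\sqrt{P(r)})=I(q)$.

The coordinate $z$ returns to its initial value, so $\int_\gamma\Phi_3=0$. Now
let $j\in\{1,2\}$. Along $\gamma_2$ both $z$ and $w$ are real, so $\Phi_j$ is
purely imaginary there. Along $\gamma_1$ we have $\Phi_j=f_j(t)\,e^{it}\,dt$,
where
\[
f_1(t)=-\frac{rb\sinh(z^3)}{W(z)},\qquad
f_2(t)=-\frac{ra\cosh(z^3)}{W(z)},\qquad z=re^{it}.
\]
These functions are defined for all real $t$, have period $2\pi/3$, and satisfy
$f_j(-t)=\overline{f_j(t)}$. By the last property,
\[
\Real\int_{\gamma}\Phi_j=\Real\int_0^\pi f_j(t)\,e^{it}\,dt
=\frac12\int_{-\pi}^{\pi}f_j(t)\,e^{it}\,dt .
\]
The substitution $t\mapsto t+2\pi/3$ shows that the integral on the right equals
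$e^{2\pi i/3}$ times itself. So it is zero.
\end{proof}

The theorem now follows by unwrapping all the other loops.

\begin{theorem}\label{th:main}
Given two distinct points of $\RP^2$, there is a complete minimal immersion of
the open M\"obius strip in $\R^3$ whose generalized Gauss map omits exactly
these two points.
\end{theorem}

\begin{proof}
The vectors $v_\pm$ have length one, and $\langle v_+,v_-\rangle=2a^2-1$ takes
every value in $(-1,1)$ as $a$ runs over $(0,1)$. After choosing $a$ and rotating
$\R^3$, we may assume that the given points are the lines $\R v_+$ and $\R v_-$.

By Lemma \ref{lem:data}, $\Real\Phi$ and $ds^2$ induce a closed $\R^3$-valued
$1$-form $\theta$ and a complete metric on $N=M/\langle I\rangle$. By Lemma
\ref{lem:period}, $\gamma$ projects to an orientation reversing loop $c$ in $N$
with $\int_c\theta=0$.

Let $p:S\to N$ be the connected covering associated with the subgroup of
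$\pi_1(N)$ generated by $c$. Then $c$ lifts to an orientation reversing loop
which generates $\pi_1(S)$. So $S$ is a noncompact nonorientable surface with
cyclic fundamental group, that is, an open M\"obius strip. The period of
$p^*\theta$ along the generator is zero, and hence
\[
p^*\theta=dX \quad\text{for some map } X:S\longrightarrow\R^3 .
\]

Locally, $X$ is a primitive of $\Real\Phi$. Thus it is a minimal immersion, and
its induced metric is complete, being the lift of the complete metric of $N$. By
(\ref{eq:normal}) and item 2 of Lemma \ref{lem:data}, its generalized Gauss map
omits $\R v_+$ and $\R v_-$.

This already proves the theorem of \cite{lm}. To see that no third point is
omitted, note that the normal line is not constant, because $S$ is
nonorientable. So Fujimoto's bound of four values applies to the orientable
double covering of $S$.
\end{proof}

\end{document}
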